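\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2.1cm]{geometry}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\Lie}{\mathcal{L}_{u_0}}
\newcommand{\I}{{\mathrm{I}}}
\newcommand{\dv}{\operatorname{div}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the well-posedness of linearized Euler's equations and Galbrun's equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sound in a moving fluid can be described by linearized Euler's equations or by Galbrun's equation, which is obtained from them.
For steady Lipschitz background flows tangential to the boundary, H\"agg and Berggren proved that linearized Euler's equations with an admittance boundary condition are well-posed.
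Their proof rests on Rauch's density theorem for characteristic boundary value problems and on the theory of abstract Friedrichs' systems.
We give a short proof that uses neither.
A change of unknown turns the admittance condition into that of a rigid wall, and averaging along the streamlines then provides enough regularity for one integration by parts.
The proof also covers rigid walls with edges and corners.
As a by-product, the ``no resonance'' relation holds for mild solutions with compatible initial data, so that their Lagrangian displacement solves Galbrun's equation without additional regularity assumptions.
\end{abstract}

\section{Introduction}
Small perturbations of an inviscid flow obey linearized Euler's equations, a symmetric hyperbolic system for the perturbations of velocity and density.
Expressing both perturbations through the displacement of the fluid particles leads to Galbrun's equation~\cite{Ga31}.
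H\"agg and Berggren~\cite{HaBe19} construct that displacement from a solution of the first order system.
The main result of their analysis~\cite[Theorem~6]{HaBe19} is that this system, with an admittance boundary condition, is well-posed when the background flow is steady and tangential to the boundary.

The energy inequality behind this result is immediate for smooth functions.
The difficulty is to prove it for all functions in the graph space that satisfy the boundary condition.
For such functions, the sum of the transport terms and the acoustic terms is square integrable, but neither part need be.
We resolve this by averaging along the streamlines of the background flow.
The transport terms then become square integrable, and the equations force the acoustic terms to follow.

We obtain the theorem of H\"agg and Berggren, with the same operator, domain, and growth bound, as Theorem~\ref{th:main}.
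The proof consists of Lemmas~\ref{lem:flow}--\ref{lem:onto}.
Apart from Sobolev space calculus, it uses only basic semigroup theory and the interior form of Friedrichs' mollifier lemma.
For completeness, we also recover their results on the Lagrangian displacement and on the energy of solutions to Galbrun's equation~\cite[Theorems~7 and~8]{HaBe19}.

\subsection{Previous works on the well-posedness of the equations}
The identity of weak and strong solutions to symmetric systems was studied by Friedrichs~\cite{Fr44,Fr58} and by Lax and Phillips~\cite{LaPh60}, and for characteristic boundaries of constant multiplicity by Rauch~\cite{Ra85}.
The classical method is to localize, flatten the boundary, bring the boundary condition to a normal form, and mollify in the tangential variables.
H\"agg and Berggren apply Rauch's results~\cite[Propositions~1 and~3, Theorem~4]{Ra85} to both the boundary condition and its adjoint.
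In this way they verify the conditions of Ern et al.~\cite{ErGuCa07}, after which a theorem of Burazin and Erceg~\cite{BuEr16} provides the semigroup.
The time harmonic Galbrun's equation is treated by different methods; see for instance~\cite{BoMeMiPePe12,HaHo21}.

The work closest to ours in method is that of Picard and Trostorff~\cite{PiTr20} on wave systems with drift on Riemannian manifolds.
They replace the drift by a Lie derivative and use commutators with its resolvent to prove that the spatial operator is essentially skew-adjoint, up to a bounded term.
They need no boundary regularity, but impose hypotheses on the smooth drift field, and skew-adjointness excludes absorbing boundaries.
The idea of regularizing only in the direction of the drift, by means of the Lie derivative, is thus already in their work.
Our averages are the classical ones of Steklov, and the duality argument in Lemma~\ref{lem:onto} is that of Friedrichs~\cite{Fr58}.
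What we add is the reduction of a variable, possibly vanishing, admittance to a rigid wall, and a direct computation that works on the whole graph space for Lipschitz flows.

\section{Linearized Euler's equations and Galbrun's equation}
\label{sec:equations}
Let $u_0$, $\rho_0$, $p_0$, and $c_0$ be the velocity, density, pressure, and speed of sound of a homentropic background flow.
We write
\[
K = u_0\cdot\nabla,\qquad D_0=\partial_t+K,\qquad \Lie = K-\nabla u_0,\qquad \dv v=\rho_0^{-1}\nabla\cdot(\rho_0v),
\]
where $(\nabla u_0)v=(v\cdot\nabla)u_0$.
The background flow satisfies $D_0\rho_0+\rho_0\nabla\cdot u_0=0$ and $\nabla p_0=c_0^2\nabla\rho_0$.
In terms of the velocity perturbation $v=\delta u$ and the scaled density perturbation $r=c_0\,\delta\rho/\rho_0$, linearized Euler's equations with force density $\delta\varphi$ are
\begin{subequations}
\label{eq:lee}
\begin{align}
D_0v+(\nabla u_0)v+\nabla(c_0r)&=\delta\varphi,\label{eq:lee1}\\
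D_0(r/c_0)+\dv v&=0.\label{eq:lee2}
\end{align}
\end{subequations}
With $\xi=(v,r)$ and $f=(\delta\varphi,0)$, they become $(\partial_t+T)\xi=f$, where $T=P+Q$ and
\begin{equation}
P\xi=K\xi+\begin{pmatrix}\nabla(c_0r)\\ c_0\dv v\end{pmatrix},
\qquad
Q=\begin{pmatrix}\nabla u_0&0\\0&-c_0^{-1}D_0c_0\end{pmatrix}.
\label{eq:T}
\end{equation}
This is the operator $T$ of~\cite[Section~4.2]{HaBe19}, except that we have placed the terms with $\nabla\rho_0$ in the principal part.

The Lagrangian displacement $w$ is defined by the first of the relations
\begin{equation}
(\partial_t+\Lie)w=v,\qquad r=-c_0\dv w.
\label{eq:w}
\end{equation}
The second is the ``no resonance'' relation, a name that goes back to Godin~\cite{Go97}.
When both hold, equation~\eqref{eq:lee1} turns into Galbrun's equation
\begin{equation}
(D_0+\nabla u_0)(\partial_t+\Lie)w-\nabla(c_0^2\dv w)=\delta\varphi.
\label{eq:G}
\end{equation}

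\section{Preliminaries}
\label{sec:preliminaries}
\subsection{Assumptions and notations}
In Sections~\ref{sec:preliminaries} and~\ref{sec:existence}, $\Omega\subset\mathbb{R}^d$ is a bounded Lipschitz domain with outward unit normal $n$.
The fields $u_0$, $\rho_0>0$, and $c_0>0$ are independent of time and Lipschitz continuous on $\bar\Omega$, and
\begin{equation}
\nabla\cdot(\rho_0u_0)=0~\text{in }\Omega,\qquad n\cdot u_0=0~\text{on }\partial\Omega.
\label{eq:background}
\end{equation}
About the admittance $Y:\partial\Omega\to[0,\infty)$, we assume that there is a Lipschitz vector field $N$ on $\bar\Omega$ with
\begin{equation}
c_0\,n\cdot N=Y~\text{on }\partial\Omega.
\label{eq:N}
\end{equation}
In~\cite{HaBe19}, both $n$ and $Y$ are Lipschitz continuous, and any Lipschitz extension of $Yn/c_0$ will do.

We let $L$ be the space of square integrable functions on $\Omega$, with any number of components, and equip it with the inner product $\ip{\xi}{\eta}=\int_\Omega\rho_0\,\xi\cdot\eta$ and the norm $\|\cdot\|$.
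Adjoints refer to this inner product, and $H^1=H^1(\Omega)$.
Derivatives of functions in $L$ are taken in $H^{-1}(\Omega)$, where multiplication by Lipschitz functions is defined.

\subsection{Standard facts}
\begin{enumerate}
\item[(F1)] \emph{Friedrichs' lemma}~\cite{Fr44}, \cite[Lemma~17.1.5]{Ho85}.
Let $R$ be a first order differential operator with Lipschitz coefficients, and let $z\in L$ satisfy $Rz\in L$.
If $z^\varepsilon$ is the standard mollification of the zero extension of $z$, then $Rz^\varepsilon\to Rz$ in $L^2_{\mathrm{loc}}(\Omega)$.

\item[(F2)] \emph{Averages}~\cite[Section~II.1]{EnNa00}.
For a $C_0$-group $(S_s)$ with generator $A$, put $\bar S_h=h^{-1}\int_0^hS_s\,\mathrm{d}s$.
Then $\bar S_h\to I$ strongly as $h\to0$, the range of $\bar S_h$ lies in $D(A)$, and $A\bar S_h=h^{-1}(S_h-I)$.
On $D(A)$, the last operator also equals $\bar S_hA$.

\item[(F3)] \emph{Lumer--Phillips theorem}~\cite[Theorem~II.3.15]{EnNa00}.
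If $A$ is densely defined in $L$, $\ip{A\xi}{\xi}\geq0$ on $D(A)$, and $I+A$ is onto, then $-A$ generates a contraction $C_0$-semigroup.

\item[(F4)] \emph{Mild solutions}~\cite[Proposition~3.1.16]{ArBaHiNe11}.
Let $-A$ generate a $C_0$-semigroup $(S_t)$, and let $\xi_\I\in L$ and $f\in L^1((0,\tau);L)$.
There is exactly one $\xi\in C([0,\tau];L)$ with $\int_0^t\xi\in D(A)$ and $\xi(t)+A\int_0^t\xi=\xi_\I+\int_0^tf$ for all $t$, namely $\xi(t)=S_t\xi_\I+\int_0^tS_{t-s}f(s)\,\mathrm{d}s$.
\end{enumerate}

\subsection{Transport along the background flow}
Extend $u_0$ to a bounded Lipschitz field on $\mathbb{R}^d$, and let $X_s$ be its flow.
By Gr\"onwall's inequality, $X_s$ is bi-Lipschitz and
\begin{equation}
X_s-\mathrm{id}=\int_0^su_0\circ X_{t}\,\mathrm{d}t=O(|s|)\quad\text{in $W^{1,\infty}$ for $|s|\leq1$.}
\label{eq:X}
\end{equation}
For Lipschitz $q$, the group law and conditions~\eqref{eq:background} give
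\[
\frac{d}{ds}\int_\Omega\rho_0\,(q\circ X_s)=\int_\Omega\rho_0u_0\cdot\nabla(q\circ X_s)=0.
\]
So $X_s$ preserves the measure $\rho_0\,\mathrm{d}x$ on $\Omega$, hence its support $\bar\Omega$, and hence the interior $\Omega$ of that support.
We may therefore define bounded operators on $L$ by
\[
U_sq=q\circ X_s,\qquad E_sz=(\nabla X_s)^T(z\circ X_s),\qquad G_s=E_{-s}^*,
\]
where $U_s$ acts componentwise, and $E_s$ and $G_s$ act on vector fields.

\begin{lem}
\label{lem:flow}
The families $U$, $E$, and $G$ are $C_0$-groups with generators $K$, $K+(\nabla u_0)^T$, and $\Lie$, all with domain $D(K)=\{q\in L\mid Kq\in L\}$.
The group $U$ is unitary, $K$ is skew-adjoint, and
\begin{equation}
\nabla U_sq=E_s\nabla q\quad\text{for }q\in H^1.
\label{eq:chain}
\end{equation}
Moreover, for every Lipschitz function $a$ and $|s|\leq1$,
\begin{equation}
\|E_s-U_s\|+\|G_s-U_s\|+\|U_sa-aU_s\|=O(|s|).
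\label{eq:close}
\end{equation}
\end{lem}
\begin{proof}
Since the measure is preserved, $U$ is a unitary $C_0$-group, and its generator is skew-adjoint.
The generator acts as $K$ on compactly supported Lipschitz functions.
These form a dense invariant subspace, and thus a core~\cite[Proposition~II.1.7]{EnNa00}.
Taking adjoints shows that the generator is $K$ with domain $D(K)$.

The chain rule gives relation~\eqref{eq:chain} and the group law for $E$.
Bound~\eqref{eq:close} follows from~\eqref{eq:X}, because
\[
E_s-U_s=(\nabla X_s-I)^TU_s,\qquad G_s-U_s=(E_{-s}-U_{-s})^*,\qquad U_sa-aU_s=(a\circ X_s-a)U_s.
\]
In particular, $E$ and $G$ are strongly continuous.
Differentiating~\eqref{eq:X} in space yields $s^{-1}(\nabla X_s-I)^T=\bar E_s(\nabla u_0)^T$, column by column.
These matrix fields are uniformly bounded and tend to $(\nabla u_0)^T$ in $L$ as $s\to0$, so $s^{-1}(E_s-U_s)\to(\nabla u_0)^T$ strongly.
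This identifies the generator of $E$, and that of $G$ is minus its adjoint.
\end{proof}

\section{Existence of solutions to Galbrun's equation}
\label{sec:existence}
\subsection{Well-posedness of linearized Euler's equations}
For $0<\tau<\infty$ and $\xi=(v,r)$, we consider the initial--boundary value problem
\begin{subequations}
\label{eq:ibvp}
\begin{align}
(\partial_t+T)\xi&=f&&\text{in }\Omega\times(0,\tau),\\
\xi&=\xi_\I&&\text{in $\Omega$ at $t=0$},\\
-n\cdot v+Yr&=0&&\text{on }\partial\Omega\times(0,\tau).\label{eq:bc}
\end{align}
\end{subequations}
On the graph space $W=\{\xi\in L\mid P\xi\in L\}$, let $\mathfrak{D}(\xi,\eta)=\ip{P\xi}{\eta}+\ip{\xi}{P\eta}$.
If $\xi=(v,r)$ and $\eta=(v',r')$ belong to $H^1$, the divergence theorem and conditions~\eqref{eq:background} give
\begin{equation}
\mathfrak{D}(\xi,\eta)=\int_{\partial\Omega}\rho_0c_0\,(r'\,n\cdot v+r\,n\cdot v').
\label{eq:green}
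\end{equation}
Put $b=(N,-1/c_0)$. For $\xi\in H^1$ and scalar $q\in H^1$, formula~\eqref{eq:green} gives $\mathfrak{D}(\xi,qb)=\int_{\partial\Omega}\rho_0(-n\cdot v+Yr)q$.
Boundary condition~\eqref{eq:bc} is therefore expressed by the space
\begin{equation}
V=\{\xi\in W\mid\mathfrak{D}(\xi,qb)=0\text{ for all }q\in H^1\}.
\label{eq:V}
\end{equation}
Let $\lambda_0$ be the least nonnegative number such that $\ip{Q\xi}{\xi}\geq-\lambda_0\|\xi\|^2$ for all $\xi\in L$.

\begin{rmrk}
These are the $V$ and $\lambda_0$ of~\cite{HaBe19}.
There, $V$ is the kernel of the map $\gamma_e:W\to H^{-1/2}(\partial\Omega)$ that is defined by continuous extension of $(-n\cdot v+Yr)/\sqrt{1+Y^2}$ from $C^1(\bar\Omega)^{d+1}$.
By continuity, $\mathfrak{D}(\xi,qb)$ is the pairing of $\gamma_e\xi$ with $\rho_0\sqrt{1+Y^2}\,q|_{\partial\Omega}$, and such functions exhaust $H^{1/2}(\partial\Omega)$.
Hence $V=\ker\gamma_e$.
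The constants agree since the formal adjoint of $T$ is $\tilde T=-P+Q^T$, so that $T+\tilde T=Q+Q^T$.
\qed
\end{rmrk}

The next lemma is the heart of the proof.

\begin{lem}
\label{lem:accretive}
$\ip{P\xi}{\xi}\geq0$ for all $\xi\in V$.
\end{lem}
\begin{proof}
Fix $\xi=(v,r)\in V$ and introduce
\[
p=c_0r,\qquad y=v-Np,\qquad\theta=r/c_0-N\cdot v.
\]
Formally, the boundary condition is now the rigid wall condition $n\cdot y=0$.
To be precise, the product rule gives $P(qb)=q\,Pb+(NKq-\nabla q,\ c_0N\cdot\nabla q-c_0^{-1}Kq)$, so definition~\eqref{eq:V} states that
\begin{equation}
\ip{y}{\nabla q}+\ip{\theta}{Kq}=\ip{\psi}{q}\quad\text{for all }q\in H^1,
\label{eq:weakbc}
\end{equation}
where $\psi=b\cdot P\xi+\xi\cdot Pb\in L$.
For $0<h\leq1$, define the streamline averages
\[
p_h=\bar U_hp,\qquad y_h=\bar G_hy,\qquad\xi_h=(v_h,r_h)=(y_h+Np_h,\ p_h/c_0).
\]
Then $\xi_h\to\xi$ in $L$ as $h\to0$.
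Let $K_h=h^{-1}(U_h-I)$, and write $O(1)$ for terms that are bounded in $L$ uniformly in $h$.
By bound~\eqref{eq:close}, up to such terms, $K_h$ commutes with Lipschitz factors and agrees with both $h^{-1}(E_h-I)$ and $h^{-1}(G_h-I)$.
We compute the three parts of $P\xi_h$.

\emph{Transport term.}
By (F2), $Kp_h=K_hp$ and $\Lie y_h=h^{-1}(G_h-I)y$, so $Ky_h=K_hy+O(1)$.
The same Lipschitz matrix maps $(y,p)$ to $\xi$ and $(y_h,p_h)$ to $\xi_h$.
Thus $\xi_h\in D(K)$ and
\begin{equation}
K\xi_h=K_h\xi+O(1).
\label{eq:transport}
\end{equation}

\emph{Gradient term.}
The field $F=\nabla p+Kv$ is the first component of $P\xi$, so it belongs to $L$.
We claim that
\begin{equation}
\nabla\bar U_hp+h^{-1}(E_h-I)v=\bar E_h\bigl(F+(\nabla u_0)^Tv\bigr).
\label{eq:identity}
\end{equation}
For smooth $p$ and $v$, this follows from relation~\eqref{eq:chain} and from (F2) for the group $E$.
In particular, it holds for the mollifications $p^\varepsilon$ and $v^\varepsilon$, with $\nabla p^\varepsilon+Kv^\varepsilon$ in place of $F$.
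By (F1), the latter field tends to $F$ in $L^2_{\mathrm{loc}}(\Omega)$.
Moreover, $\bar E_h$ is continuous on $L^2_{\mathrm{loc}}(\Omega)$, since a compact subset of $\Omega$ sweeps out a compact subset of $\Omega$ in time $h$.
Letting $\varepsilon\to0$ proves identity~\eqref{eq:identity} in the sense of distributions.
Hence $p_h\in H^1$ and
\begin{equation}
\nabla(c_0r_h)=\nabla p_h=-K_hv+O(1).
\label{eq:gradient}
\end{equation}

\emph{Divergence term.}
For $q\in H^1$, the function $\tilde q=\bar U_h^*q=h^{-1}\int_0^hU_{-s}q\,\mathrm{d}s$ lies in $H^1$.
By~\eqref{eq:chain} and (F2), it satisfies $\nabla\tilde q=\bar G_h^*\nabla q$ and $K\tilde q=-K_h^*q$.
Testing relation~\eqref{eq:weakbc} with $\tilde q$ gives
\begin{equation}
\ip{y_h}{\nabla q}=\ip{K_h\theta+\bar U_h\psi}{q}\quad\text{for all }q\in H^1.
\label{eq:wall}
\end{equation}
In particular, $\dv y_h=-K_h\theta-\bar U_h\psi$.
Together with~\eqref{eq:gradient}, this yields
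\begin{equation}
\begin{aligned}
c_0\dv v_h&=c_0(\dv y_h+N\cdot\nabla p_h)+O(1)\\
&=-c_0(K_h\theta+N\cdot K_hv)+O(1)=-K_hr+O(1).
\end{aligned}
\label{eq:divergence}
\end{equation}

\emph{Conclusion.}
When we add~\eqref{eq:transport}, \eqref{eq:gradient}, and~\eqref{eq:divergence} to form $P\xi_h$, the terms with $K_h$ cancel.
So $P\xi_h$ is bounded in $L$.
Since $\xi_h\to\xi$ in $L$, it follows that $P\xi_h\to P\xi$ weakly in $L$, and thus $\ip{P\xi_h}{\xi_h}\to\ip{P\xi}{\xi}$.
Now $\ip{K\xi_h}{\xi_h}=0$ by skew-adjointness, and $\ip{y_h}{\nabla p_h}+\ip{\dv y_h}{p_h}=0$ by~\eqref{eq:wall} with $q=p_h$.
What remains is
\[
\ip{P\xi_h}{\xi_h}=\ip{\nabla p_h}{Np_h}+\ip{\dv(Np_h)}{p_h}=\int_{\partial\Omega}\rho_0\,(n\cdot N)\,p_h^2\geq0.\qedhere
\]
\end{proof}

Existence requires the energy inequality only for functions in $H^1$.

\begin{lem}
\label{lem:onto}
For $\lambda=\lambda_0+1$, the operator $\lambda+T$ maps $V$ onto $L$.
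\end{lem}
\begin{proof}
Let $Z$ consist of all $\eta=(v,r)\in H^1$ with $n\cdot v+Yr=0$ on $\partial\Omega$, and let $\tilde T=-P+Q^T$.
For $\eta\in Z$, formula~\eqref{eq:green} gives $-\ip{P\eta}{\eta}=\int_{\partial\Omega}\rho_0c_0Yr^2\geq0$, and hence $\|\eta\|\leq\|(\lambda+\tilde T)\eta\|$.
Given $f\in L$, the functional $(\lambda+\tilde T)\eta\mapsto\ip{f}{\eta}$ is therefore well-defined and bounded on $(\lambda+\tilde T)Z$.
By Riesz' theorem, there is $\xi\in L$ such that
\[
\ip{\xi}{(\lambda+\tilde T)\eta}=\ip{f}{\eta}\quad\text{for all }\eta\in Z.
\]
Compactly supported $\eta$ show that $(\lambda+T)\xi=f$, so $\xi\in W$.
The displayed relation then reduces to $\mathfrak{D}(\xi,\eta)=0$ for all $\eta\in Z$.
By assumption~\eqref{eq:N}, $qb\in Z$ for all $q\in H^1$, so $\xi\in V$.
\end{proof}

\begin{thm}
\label{th:main}
The operator $-(T+\lambda_0)|_V$ generates a contraction $C_0$-semigroup $(S_t)$ on $L$.
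For all $\xi_\I\in L$ and $f\in L^1((0,\tau);L)$, problem~\eqref{eq:ibvp} has a unique mild solution $\xi\in C([0,\tau];L)$.
It is given by
\[
\xi(t)=e^{\lambda_0t}S_t\xi_\I+\int_0^te^{\lambda_0(t-s)}S_{t-s}f(s)\,\mathrm{d}s
\]
and satisfies
\[
\|\xi(t)\|\leq e^{\lambda_0t}\Bigl(\|\xi_\I\|+\int_0^t\|f(s)\|\,\mathrm{d}s\Bigr).
\]
\end{thm}
\begin{proof}
The space $V$ contains $C_0^\infty(\Omega)^{d+1}$ and is thus dense in $L$.
By Lemmas~\ref{lem:accretive} and~\ref{lem:onto}, (F3) applies to $A=(T+\lambda_0)|_V$.
The solution is then given by (F4) for the semigroup $(e^{\lambda_0t}S_t)$, and the estimate follows from $\|S_t\|\leq1$.
\end{proof}

\subsection{The Lagrangian displacement and the ``no resonance'' relation}
The first part of the next theorem is~\cite[Theorem~7]{HaBe19}.
The second part is obtained there only for sufficiently regular solutions, and the case of mild solutions is left open~\cite[Section~6]{HaBe19}.

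\begin{thm}
\label{th:displacement}
Let $(v,r)$ be the solution from Theorem~\ref{th:main} with $f=(\delta\varphi,0)$.
For every $w_\I\in L$, the problem $(\partial_t+\Lie)w=v$, $w(0)=w_\I$, has a unique mild solution $w\in C([0,\tau];L)$.
If $r=-c_0\dv w$ holds at $t=0$, then it holds for all $t\in[0,\tau]$, and $w$ solves Galbrun's equation~\eqref{eq:G} in the sense of distributions.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:flow} and (F4), the unique mild solution is $w(t)=E_t^*w_\I+\int_0^tE_{t-s}^*v(s)\,\mathrm{d}s$.
Put $\sigma=r/c_0$, fix $t$ and $q\in C_0^\infty(\Omega)$, and let $q_s=U_{t-s}q$.
As a function of $s$, $q_s$ is continuous in $H_0^1(\Omega)$ and continuously differentiable in $L$, with derivative $-Kq_s$.
By equation~\eqref{eq:lee2}, $\sigma\in C([0,\tau];L)$ is continuously differentiable in $H^{-1}(\Omega)$, with derivative $-K\sigma-\dv v$.
Hence
\[
\frac{d}{ds}\ip{\sigma(s)}{q_s}=\ip{v(s)}{\nabla q_s}=\ip{E_{t-s}^*v(s)}{\nabla q}.
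\]
Integrating over $(0,t)$ and using the formula for $w$, we obtain
\[
\ip{\sigma(t)}{q}-\ip{w(t)}{\nabla q}=\ip{\sigma(0)}{U_tq}-\ip{w_\I}{\nabla U_tq}.
\]
The right-hand side vanishes if $\sigma(0)=-\dv w_\I$, and then $\sigma(t)=-\dv w(t)$.
Thus both relations~\eqref{eq:w} hold, and equation~\eqref{eq:lee1} becomes equation~\eqref{eq:G}.
\end{proof}

As observed in~\cite{HaBe19}, a compatible datum always exists: take $w_\I=\rho_0^{-1}\nabla\chi$, where $\chi\in H_0^1(\Omega)$ solves $-\Delta\chi=\rho_0r(0)/c_0$.

\section{An energy estimate for Galbrun's equation}
The estimate in~\cite[Theorem~8]{HaBe19} concerns regular solutions and is independent of Section~\ref{sec:existence}.
We include the classical argument in pointwise form.
The background flow may now be unsteady.
We assume that it is sufficiently regular and tangential to the boundary, that $\rho_0$ and $c_0$ are bounded above and away from zero, and that $\nabla u_0$ and $D_0c_0$ are bounded.
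Let $\tau_0>0$ be any time scale.

\begin{thm}
Let $w$ be a sufficiently regular solution to equation~\eqref{eq:G}, and define $v$ and $r$ by relations~\eqref{eq:w}.
Assume that $-n\cdot v+Yr=g$ on $\partial\Omega$, where $Y\geq a>0$.
Then $m=\tau_0^{-2}|w|^2+r^2+|v|^2$ satisfies
\[
\int_\Omega m(t)\leq Ce^{\nu t}\left(\int_\Omega m(0)+\int_0^t\Bigl(\tau_0\int_\Omega|\delta\varphi|^2+\frac{\sup c_0}{a}\int_{\partial\Omega}g^2\Bigr)\mathrm{d}s\right),
\]
where $C=\sup\rho_0/\inf\rho_0$ and $\nu=2\max\{\tau_0^{-1}+\sup|\nabla u_0|,\ \sup|c_0^{-1}D_0c_0|\}$.
\end{thm}
\begin{proof}
Write $\dv w=\nabla\cdot w+w\cdot\nabla\log\rho_0$.
The product rule and conservation of mass give
\[
\dv(\partial_t+\Lie)w=D_0\dv w-w\cdot\nabla(\nabla\cdot u_0+D_0\log\rho_0)=D_0\dv w.
\]
So $(v,r)$ solves system~\eqref{eq:lee}.
Multiply equation~\eqref{eq:lee1} by $2v$, equation~\eqref{eq:lee2} by $2c_0r$, and $D_0w=v+(\nabla u_0)w$ by $2\tau_0^{-2}w$.
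Adding the results and using Young's inequality, we find that
\[
D_0m+2\dv(c_0rv)\leq\nu m+\tau_0|\delta\varphi|^2.
\]
We have $\rho_0D_0m=\partial_t(\rho_0m)+\nabla\cdot(\rho_0mu_0)$, while $n\cdot u_0=0$ and $-2r\,n\cdot v=2rg-2Yr^2\leq g^2/a$ on the boundary.
Therefore
\[
\frac{d}{dt}\int_\Omega\rho_0m\leq\nu\int_\Omega\rho_0m+\tau_0\int_\Omega\rho_0|\delta\varphi|^2+\frac1a\int_{\partial\Omega}\rho_0c_0g^2,
\]
and Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Discussion}
The proof of Theorem~\ref{th:main} never approximates elements of $V$ by functions that are smooth up to the boundary, and it never treats the adjoint boundary condition in the graph space.
The averaged velocity $v_h$ need not even belong to $H^1$.
It only has a divergence and a derivative along the streamlines, which is all that the energy inequality asks for.
This is why charts, normal forms, and the constant multiplicity condition can be dispensed with.
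The argument does use the structure of the acoustic system, and it does not replace Rauch's theorem for general symmetric systems.

Lipschitz continuity of the normal enters only through the existence of the field $N$ in~\eqref{eq:N}.
In particular, the choice $N=0$ covers rigid walls on every bounded Lipschitz domain.
The space $V$ does not depend on the choice of $N$: the solution constructed in Lemma~\ref{lem:onto} does not involve $N$, and $\lambda+T$ is injective on $V$ by Lemma~\ref{lem:accretive}.

Tangency of the background flow is essential to the method, since it keeps the streamlines inside $\Omega$.
We make no claims about flows that cross the boundary.

\end{document}
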